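\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FO}{\mathbf{FO}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\ano}{\mathsf{ano}}
\newcommand{\dep}{\mathsf{dep}}
\newcommand{\fd}[1]{{=}(#1)}
\newcommand{\an}{\mathrel{\Upsilon}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Arity and definability in union closed team logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
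In this paper, we determine which of the dependence, exclusion, inclusion and anonymity atoms of given arities can be defined from which others. The main case answers a question of Hella, Luosto and V\"a\"an\"anen: the $k$-ary anonymity atom is not definable from $k$-ary inclusion atoms. This remains true with arbitrary built-in relations, union closed generalized quantifiers and atoms of lower arity. In contrast, $k$-ary inclusion and exclusion atoms together define the $k$-ary anonymity atom precisely when $k\geq 2$.
\end{abstract}

\section{Introduction}

In this paper, we examine how the arity of atoms limits definability in first-order team logics. These logics descend from V\"a\"an\"anen's \emph{dependence logic} \cite{Vaananen07} and use the semantics of Hodges \cite{Hodges97}, in which a formula is evaluated on a set of assignments, called a \emph{team}. Four kinds of atoms will concern us. The \emph{dependence atom} $\fd{\bar x,y}$ says that each value of $\bar x$ in the team occurs with only one value of $y$. The \emph{anonymity atom} $\bar x\an y$ \cite{GallianiThesis,VaananenAnon} says that each occurs with at least two. The \emph{exclusion atom} $\bar x\mid\bar y$ and the \emph{inclusion atom} $\bar x\subseteq\bar y$ \cite{Galliani12} say that no value, respectively every value, of $\bar x$ is a value of $\bar y$. In all four cases the \emph{arity} is the length of $\bar x$, and we write $\dep_k$, $\ano_k$, $\exc_k$ and $\inc_k$ for the $k$-ary atoms.

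Dependence and exclusion atoms are closed downwards, while inclusion and anonymity atoms are closed under unions. By results of Galliani \cite{Galliani12,GallianiThesis} and R\"onnholm \cite{RonnholmThesis}, the atoms form two chains, where $\leq$ means ``is definable from'':
\[
\exc_k\leq\dep_k\leq\exc_{k+1}\qquad\text{and}\qquad\inc_k\leq\ano_k\leq\inc_{k+1}.
\]

Arity fragments of these logics have been studied extensively. Durand and Kontinen \cite{DK12} and R\"onnholm \cite{RonnholmINEX,RonnholmEXC} related them to arity fragments of existential second-order logic. Hannula \cite{Hannula18} proved that the arity hierarchy of inclusion logic is strict for sentences. Hella, Luosto and V\"a\"an\"anen \cite{HLV24} introduced dimensions of team properties, and used them to show that an atom cannot be defined from atoms of the same kind and lower arity, even with Lindstr\"om quantifiers. Their method has since been applied to propositional logics \cite{HHV25}. However, the upper dimensions of $\inc_k$, $\ano_k$ and $\exc_k$ lie in the same growth class, and the following question was left open in \cite{HLV24}:
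\begin{quote}
Can the $k$-ary anonymity atom be defined from $k$-ary inclusion atoms?
\end{quote}
We answer this question, and then find all definability relations among the four kinds of atoms, including those that mix the two chains.

Our method comes from Yang's study of propositional union closed team logics \cite{Yang22}. Building on work of Hella and Stumpf \cite{HS15}, Yang puts every formula into a disjunctive normal form. Each disjunct consists of a classical formula, which bounds the team from above, and of \emph{primitive inclusion atoms}, each of which asks for a single witness. Yang also splits an inclusion atom into primitive ones, and an anonymity atom into inconstancy atoms, with one part for each value of the left-hand side. We carry this normal form over to finite first-order structures and count how many distinct requests for witnesses it needs. We call this number the \emph{rank}. It is subadditive under the connectives and is not increased by quantifiers.

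In a structure with $n$ elements, the $k$-ary inclusion atom has rank $n^k$. We prove that the $k$-ary anonymity atom has rank exactly
\[
n^k\lambda(n),\qquad\text{where }\lambda(n)=\min\{r\mid r!\geq n\}.
\]
Hence a formula whose team atoms are $t$ inclusion atoms of arity $k$ fails to define $\ano_k$ in \emph{every} finite structure with more than $t!$ elements, whatever relations the structure carries. A refinement of the argument shows that atoms of lower arity do not help.

Union closure is essential here. We show that $\ano_k$ is definable from $\inc_k$ and $\exc_k$ together when $k\geq2$, although not when $k=1$. We also show that $k$-ary inclusion and anonymity logic are equivalent for sentences. So the separation could not have been obtained by separating classes of structures, as was done in \cite{Hannula18}.

The sections are arranged as follows. Section~2 fixes the logics and recalls the known definitions of the atoms. Section~3 introduces the normal form and the rank. Section~4 contains the undefinability theorems. Section~5 treats exclusion atoms, the classification and sentences, and Section~6 lists some remaining questions.

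\section{Preliminaries}

A structure $\M$ has domain $M$, and we always assume $|M|\geq2$. A \emph{team} over a finite set $V$ of variables is a set $X\subseteq M^V$ of assignments. We put $X(\bar x)=\{s(\bar x)\mid s\in X\}$. For $R\subseteq M^{|\bar y|}$, we write $s[R/\bar y]$ for the set of assignments $s(\bar a/\bar y)$ with $\bar a\in R$. Logarithms are to base $2$.

Formulas are built from first-order literals and the four kinds of \emph{team atoms} by $\wedge$, $\vee$, $\exists$ and $\forall$. We use the usual (lax) semantics:
\begin{itemize}
\item $X\models\alpha$, for a literal $\alpha$, iff every $s\in X$ satisfies $\alpha$.
\item $X\models\bar x\subseteq\bar y$ iff $X(\bar x)\subseteq X(\bar y)$.
\item $X\models\bar x\mid\bar y$ iff $X(\bar x)\cap X(\bar y)=\emptyset$.
\item $X\models\fd{\bar x,y}$ iff any $s,s'\in X$ that agree on $\bar x$ agree on $y$.
\item $X\models\bar x\an y$ iff for every $s\in X$ some $s'\in X$ agrees with $s$ on $\bar x$ but not on $y$.
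\item $X\models\phi\wedge\psi$ iff $X\models\phi$ and $X\models\psi$.
\item $X\models\phi\vee\psi$ iff $X=Y\cup Z$ for some $Y\models\phi$ and $Z\models\psi$.
\item $X\models\Q\bar y\,\phi$ iff $\bigcup_{s\in X}s[F(s)/\bar y]\models\phi$ for some $F:X\to\Q^{\M}$.
\end{itemize}
Here $\exists^{\M}$ is the family of nonempty subsets of $M$, and $\forall^{\M}=\{M\}$. A formula without team atoms holds in a team iff it holds classically under each of its members. The $0$-ary dependence atom $\fd{y}$ is called the \emph{constancy atom}.

Our lower bounds allow further quantifiers, interpreted by the last clause above (cf.~\cite{Engstrom12,HLV24}). A \emph{union closed quantifier} $\Q$ binding $m$ variables assigns to each finite structure $\M$ a family $\Q^{\M}$ of subsets of $M^m$ that is closed under binary unions. We do not require invariance under isomorphisms. Examples are $\exists$, $\forall$ and all upward monotone Lindstr\"om quantifiers of type $(m)$.

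For a set $S$ of atoms among $\dep_j,\exc_j,\inc_j,\ano_j$ $(j\geq1)$, let $\FO(S)$ be the logic with the team atoms in $S$ and the quantifiers $\exists,\forall$. Consider an atom written with pairwise distinct variables, which form a set $V$. A formula with free variables in $V$ \emph{defines the atom in $\M$} if the two hold in the same teams over $V$. The atom is \emph{definable from $S$} if one formula of $\FO(S)$, in the empty vocabulary, defines it in every structure.

The logics $\FO(S)$ are \emph{local}: satisfaction depends only on the restriction of the team to the free variables \cite{Galliani12}. Definitions can therefore be substituted into one another. An atom of arity $k$ defines those of the same kind and smaller positive arity, by repeating a variable. The two chains of the introduction are given by the next fact.

\begin{fact}[\cite{Galliani12,GallianiThesis,RonnholmThesis}; see also \cite{HLV24}]\label{known}
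Let $\bar x,\bar y,\bar z$ have length $k\geq1$. With fresh bound variables,
\begin{align*}
\fd{\bar x,y}&\equiv\forall z\,(z=y\vee\bar xz\mid\bar xy),\\
\bar x\mid\bar y&\equiv\forall\bar z\,\exists u\exists v\,\big(\fd{\bar z,u}\wedge\fd{\bar z,v}\wedge((u=v\wedge\bar z\neq\bar x)\vee(u\neq v\wedge\bar z\neq\bar y))\big),\\
\bar x\an y&\equiv\exists z\,(z\neq y\wedge\bar xz\subseteq\bar xy),\\
\bar x\subseteq\bar y&\equiv\forall u\forall v\,\exists\bar z\,\exists w\,\big(\bar z\an w\wedge((u=v\wedge\bar z=\bar x\wedge w=z_1)\vee(u\neq v\wedge\bar z=\bar y))\big).
\end{align*}
The first equivalence also holds for $k=0$, so constancy atoms are definable from $\exc_1$.
\end{fact}

\section{Normal form and expressive completeness}

In this section and the next, $\M$ is a finite structure of any vocabulary with $n$ elements, and formulas may contain union closed quantifiers. A \emph{team property} is a family of subsets of $\Omega=M^V$. We write $\sem{\phi}$ for the family of teams over $V$ that satisfy $\phi$.

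The normal form of \cite{Yang22} is $\bigvee_X(\Theta_X\wedge\Phi_X)$, where $\Theta_X$ confines the team to $X$ and $\Phi_X$ asks for each member of $X$ to be present. We keep this shape, but let all disjuncts draw their requests from one index set.

\begin{definition}
A \emph{presentation} consists of a finite set $J$ and maps $A,W_j:2^J\to2^\Omega$ $(j\in J)$ that are monotone under inclusion and satisfy $W_j(P)\subseteq A(P)$. Subsets $P\subseteq J$ are called \emph{states}.

A team $X$ \emph{supports} $P$ if $X\cap W_j(P)\neq\emptyset$ for every $j\in P$. It is \emph{accepted through $P$} if it supports $P$ and $X\subseteq A(P)$, and it is \emph{accepted} if this holds for some $P$. The \emph{rank} of a team property is the least $|J|$ for which some presentation accepts exactly its members.
\end{definition}

Thus the states are the disjuncts, $A(P)$ plays the role of $\Theta_X$, and the sets $W_j(P)$ play the role of the primitive inclusion atoms.

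\begin{fact}\label{presentable}
A team property has a presentation iff it contains $\emptyset$ and is closed under unions.
\end{fact}
\begin{proof}
The empty team is accepted through $\emptyset$. If $X$ and $X'$ are accepted through $P$ and $P'$, then $X\cup X'$ is accepted through $P\cup P'$, by monotonicity. Conversely, let $J=\Omega$, let $A(P)$ be the largest member of the property contained in $P$, and let $W_j(P)=\{j\}\cap A(P)$. Then $X$ is accepted through $P$ iff $X=P=A(P)$.
\end{proof}

The presentation just built has one index for every assignment. A formula with atoms of small arity needs far fewer. Assign two numbers to each team atom as follows:
\[
\begin{array}{c|cccc}
&\inc_k&\ano_k&\exc_k&\dep_k\\\hline
r&n^k&n^k\lambda(n)&0&0\\
g&1&1&2^{n^k}&n^{n^k}
\end{array}
\]
Let $r(\phi)$ be the sum of the numbers $r$, and $g(\phi)$ the product of the numbers $g$, over all occurrences of team atoms in $\phi$. Note that $\lambda(n)\leq n$, that $\lambda(n)=o(n)$, and that $\lambda(n)\to\infty$.

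\begin{theorem}[Normal form]\label{nf}
The property $\sem{\phi}$ is a union of at most $g(\phi)$ properties of rank at most $r(\phi)$.
\end{theorem}
\begin{proof}
We use induction on $\phi$, for all $V$ containing its free variables.

For a literal, take $J=\emptyset$ and let $A(\emptyset)$ be the set of assignments satisfying it. For $\bar x\mid\bar y$, take one such presentation for each $U\subseteq M^k$, with $A(\emptyset)=\{s\mid s(\bar x)\in U,\ s(\bar y)\notin U\}$. For $\fd{\bar x,y}$, take one for each $f:M^k\to M$, with $A(\emptyset)=\{s\mid s(y)=f(s(\bar x))\}$.

For $\bar x\subseteq\bar y$, let $J=M^k$ and
\[
A(P)=\{s\mid s(\bar x)\in P\},\qquad W_{\bar a}(P)=\{s\in A(P)\mid s(\bar y)=\bar a\}.
\]
Then $X$ is accepted through $P$ iff $X(\bar x)\subseteq P\subseteq X(\bar y)$.

For $\bar x\an y$, choose pairwise distinct linear orders $<_c$ $(c\in M)$ on $\Lambda=\{1,\dots,\lambda(n)\}$. Let $J=M^k\times\Lambda$, write $P_{\bar a}=\{i\mid(\bar a,i)\in P\}$, and put
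\[
A(P)=\{s\mid P_{s(\bar x)}\neq\emptyset\},\qquad
W_{(\bar a,j)}(P)=\{s\mid s(\bar x)=\bar a\text{ and }i<_{s(y)}j\text{ for some }i\in P_{\bar a}\}.
\]
Suppose that $X$ is accepted through $P$, and let $s\in X$ and $\bar a=s(\bar x)$. Let $j$ be the $<_{s(y)}$-least element of $P_{\bar a}$, and take $s'\in X\cap W_{(\bar a,j)}(P)$. Then $s'(\bar x)=\bar a$ and $j$ is not $<_{s'(y)}$-least in $P_{\bar a}$, so $s'(y)\neq s(y)$. Conversely, let $X\models\bar x\an y$. Each $\bar a\in X(\bar x)$ occurs with two values $c\neq c'$ of $y$. Choose $i,j$ with $i<_cj$ and $j<_{c'}i$, and put $P_{\bar a}=\{i,j\}$. Put $P_{\bar a}=\emptyset$ for all other $\bar a$. Then $X$ is accepted through $P$.

The semantic clause of a connective or quantifier asks for one team for each immediate subformula. It therefore distributes over unions of properties, and it suffices to apply it to single presentations.

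For the connectives, take two presentations with disjoint index sets $J^1,J^2$. Let $J=J^1\cup J^2$ and $P^i=P\cap J^i$. For $j\in J^i$, define
\begin{align*}
\text{for }\wedge:&\quad A(P)=A^1(P^1)\cap A^2(P^2),&&W_j(P)=W^i_j(P^i)\cap A(P);\\
\text{for }\vee:&\quad A(P)=A^1(P^1)\cup A^2(P^2),&&W_j(P)=W^i_j(P^i).
\end{align*}
The case of $\wedge$ is immediate. For $\vee$, if each $X^i$ is accepted through $P^i$, then $X^1\cup X^2$ is accepted through $P$. Conversely, if $X$ is accepted through $P$, then the teams $X\cap A^i(P^i)$ cover $X$. They are accepted through $P^i$ because $W^i_j(P^i)\subseteq A^i(P^i)$.

For $\Q\bar y$, take a presentation $J,A',W'_j$ over the variables $V$ and $\bar y$. Let $K_s(P)$ be the family of all $R\in\Q^{\M}$ with $s[R/\bar y]\subseteq A'(P)$, and let $R_s(P)=\bigcup K_s(P)$. If $K_s(P)\neq\emptyset$, then $R_s(P)\in K_s(P)$ by union closure. Put
\[
A(P)=\{s\mid K_s(P)\neq\emptyset\},\qquad W_j(P)=\{s\mid s[R_s(P)/\bar y]\cap W'_j(P)\neq\emptyset\}.
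\]
These maps are monotone, and $W_j(P)\subseteq A(P)$. Suppose that $F:X\to\Q^{\M}$ and that $\bigcup_{s\in X}s[F(s)/\bar y]$ is accepted through $P$. Then $F(s)\in K_s(P)$ for all $s\in X$, so $X$ is accepted through $P$. For the converse, take $F(s)=R_s(P)$.
\end{proof}

The next theorem is a converse. Together, the two theorems show that $k$-ary inclusion logic with union closed quantifiers defines exactly the team properties of rank $O(n^k)$.

\begin{theorem}[Expressive completeness]\label{complete}
Let $k,t\geq1$ and let $\bar x$ list $V$. Every property of rank at most $t(n^k-1)$ is defined, for a suitable union closed quantifier $\Q$, by
\[
\Q\,\bar u\,\bar z_1\bar w_1\dots\bar z_t\bar w_t\,\Big(\bar u=\bar x\wedge\bigwedge_{i=1}^t\bar z_i\subseteq\bar w_i\Big).
\]
\end{theorem}
\begin{proof}
Fix $\bar o\in M^k$ and a presentation with $J\subseteq\{1,\dots,t\}\times(M^k\setminus\{\bar o\})$. For $L\subseteq J$, put $L_i=\{\bar o\}\cup\{\bar a\mid(i,\bar a)\in L\}$. For a state $P$ and $s\in A(P)$, let
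\[
R(s,P)=\{s(\bar x)\}\times P_1\times L_1\times\dots\times P_t\times L_t,\quad\text{where }L=\{j\in J\mid s\in W_j(P)\}.
\]
Let $\Q^{\M}$ consist of the unions of one or more of these relations. If $X$ is accepted through $P$, then $F(s)=R(s,P)$ verifies the formula.

Conversely, let $F$ verify the formula in $X$. Because of the conjunct $\bar u=\bar x$, each $F(s)$ is a union of relations $R(s,P')$. Let $P$ be the union of all states $P'$ used in this way, so that $X\subseteq A(P)$. If $j=(i,\bar a)\in P$, then $\bar a$ is a value of $\bar z_i$, and hence of $\bar w_i$. Thus $s\in W_j(P')\subseteq W_j(P)$ for some $s\in X$ and some state $P'$ used for $s$. So $X$ supports $P$.
\end{proof}

We close the section with the rank of the inclusion atom. The argument, which deletes one assignment at a time, is the one used for lower bounds in \cite{HS15,LV19}.

\begin{proposition}\label{incrank}
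If the $k$-ary inclusion atom is a union of properties of rank at most $r$, then $r\geq n^k$. In particular, its rank is $n^k$.
\end{proposition}
\begin{proof}
Let $\tau$ be a permutation of $M^k$ without fixed points, and let $X$ be the team with $X(\bar x\bar y)=\{(\bar a,\tau\bar a)\mid\bar a\in M^k\}$. It satisfies $\bar x\subseteq\bar y$, but ceases to do so when any one member is deleted. One of the presentations accepts $X$, say through $P$. Choose a member of $X\cap W_j(P)$ for each $j\in P$. If $r<n^k$, some member of $X$ is not chosen, and deleting it leaves a team accepted through $P$. This is a contradiction.
\end{proof}

\section{Undefinability}

In this section, we prove that $k$-ary inclusion atoms do not define $\ano_k$, first on their own and then in the presence of atoms of lower arity.

Fix $k\geq1$. Put $B=M^k$ and $N=n^k$, and call the elements of $B$ \emph{blocks}. We identify teams over $\bar xy$ with subsets of $B\times M$. The \emph{section} of $X$ at a block $b$ is $X_b=\{a\mid(b,a)\in X\}$. The anonymity atom defines the property
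\[
\Y=\{X\subseteq B\times M\mid |X_b|\neq1\text{ for all }b\in B\}.
\]
For $I\subseteq B$, let $T_I=I\times M$.

Given a presentation, the states supported by a team $X$ include $\emptyset$ and are closed under unions. So there is a largest one, which we denote by $G(X)$. It is the counterpart of the greatest fixed points that Galliani and Hella \cite{GH13} associate with inclusion logic. The map $G$ is monotone. Since $W_j(P)\subseteq A(P)$, we also have that
\begin{equation}\label{core}
X\cap A(G(X))\text{ is accepted through }G(X).
\end{equation}
For $b\in I\subseteq B$, let
\[
d(I,b)=|G(T_I)|-|G(T_{I\setminus\{b\}})|.
\]
This is the number of indices that are lost when the block $b$ is emptied.

\subsection{$\FO(\inc_k)$}

The following lemma says that a presentation which spends few indices on a block cannot tell many values in that block apart.

\begin{lemma}[Colouring]\label{colour}
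Consider a presentation that accepts only members of $\Y$, and let $b\in I\subseteq B$. Then $M$ can be coloured with at most $d(I,b)!$ colours so that no accepted team $X\subseteq T_I$ has a nonempty monochromatic section $X_b$.
\end{lemma}

We first draw the consequences, and prove the lemma at the end of the subsection.

\begin{theorem}\label{anorank}
The rank of $\Y$ is exactly $n^k\lambda(n)$.
\end{theorem}
\begin{proof}
The upper bound is given by Theorem~\ref{nf}. For the lower bound, take a presentation of $\Y$. List the blocks as $b_1,\dots,b_N$ and let $I_i=\{b_1,\dots,b_i\}$. Every team $\{(b_i,a),(b_i,a')\}$ with $a\neq a'$ is accepted. Hence the colouring given by Lemma~\ref{colour} for $I_i$ and $b_i$ is injective, and $d(I_i,b_i)\geq\lambda(n)$. Therefore
\[
|J|\geq|G(T_B)|-|G(T_\emptyset)|=\sum_{i=1}^Nd(I_i,b_i)\geq N\lambda(n).\qedhere
\]
\end{proof}

\begin{corollary}\label{hlv}
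Suppose that the team atoms of $\phi$ are $t$ occurrences of inclusion atoms of arity at most $k$. If $\phi$ defines $\ano_k$ in $\M$, then $n\leq t!$. In particular, $\ano_k$ is not definable from $\inc_k$.
\end{corollary}
\begin{proof}
Theorems~\ref{nf} and~\ref{anorank} give $tn^k\geq n^k\lambda(n)$.
\end{proof}

With union closed quantifiers, this bound is sharp up to one atom: by Theorem~\ref{complete}, $\lambda(n)+1$ atoms suffice whenever $n^k>\lambda(n)$. Finiteness cannot be dropped, since in a structure with a pairing function unary inclusion atoms define those of every arity.

\begin{proof}[Proof of Lemma~\ref{colour}]
Let $T=T_{I\setminus\{b\}}$, $P^-=G(T)$, $P^+=G(T_I)$ and $d=d(I,b)=|P^+\setminus P^-|$. For $a\in M$, put $Z_a=T\cup\{(b,a)\}$.

By (\ref{core}), the team $Z_a\cap A(G(Z_a))$ is accepted. It therefore belongs to $\Y$, and so it omits $(b,a)$. It is thus a subset of $T$ that supports $G(Z_a)$. With the monotonicity of $G$, this gives
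\begin{equation}\label{single}
G(Z_a)=P^-\qquad\text{and}\qquad(b,a)\notin A(P^-).
\end{equation}

Let $P^-\subsetneq P\subseteq P^+$. By (\ref{single}), $Z_a$ does not support $P$, so $Z_a\cap W_j(P)=\emptyset$ for some $j\in P$. This $j$ is not in $P^-$, because for $j\in P^-$ the team $T$ meets $W_j(P^-)\subseteq W_j(P)$. Starting from $P^+$ and deleting such indices one at a time, we obtain an enumeration $j_1,\dots,j_d$ of $P^+\setminus P^-$ with
\begin{equation}\label{order}
Z_a\cap W_{j_i}\big(P^+\setminus\{j_1,\dots,j_{i-1}\}\big)=\emptyset\qquad(1\leq i\leq d).
\end{equation}
Choose one such enumeration as the colour of $a$. At most $d!$ colours are used.

Now suppose that $X\subseteq T_I$ is accepted through $P$, that $X_b\neq\emptyset$, and that all elements of $X_b$ have the colour $(j_1,\dots,j_d)$. Since $X\subseteq\bigcup_{a\in X_b}Z_a$, the equations (\ref{order}) hold with $X$ in place of $Z_a$. Also $P\subseteq G(X)\subseteq P^+$. If $P\subseteq P^+\setminus\{j_1,\dots,j_{i-1}\}$, then monotonicity gives $X\cap W_{j_i}(P)=\emptyset$, so $j_i\notin P$. By induction on $i$, we get $P\subseteq P^-$. For $a\in X_b$ it follows that $(b,a)\in A(P)\subseteq A(P^-)$, contrary to (\ref{single}).
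\end{proof}

\subsection{$\FO(\inc_k)$ with atoms of lower arity}

When dependence or exclusion atoms are present, Theorem~\ref{nf} yields many presentations, each accepting only a part of $\Y$. We show that exponentially many are needed if their size is linear in $N$.

\begin{lemma}\label{cover}
Let $C\geq1$ be an integer, let $q=(8C)!$, and let $n\geq2q$. If $\Y$ is a union of $m$ properties of rank at most $CN$, then $m\geq2^{N/(16q)}$.
\end{lemma}

Again we derive the theorem before proving the lemma.

\begin{theorem}[Undefinability]\label{main}
Let $\phi$ be a formula of any vocabulary, possibly with union closed quantifiers. Suppose that its inclusion atoms have arity at most $k$, and that its other team atoms have arity less than $k$. Then $\phi$ fails to define $\ano_k$ in every sufficiently large finite structure.
\end{theorem}
\begin{proof}
Let $C\geq1$ bound the number of occurrences of team atoms in $\phi$. Then $r(\phi)\leq Cn^k$ and $\log g(\phi)\leq Cn^{k-1}\log n$. If $\phi$ defines $\ano_k$ in $\M$ and $n\geq2q$, then Theorem~\ref{nf} and Lemma~\ref{cover} give $n\leq16qC\log n$. This bounds $n$.
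\end{proof}

A family $\mathcal B$ of subsets of $B$ \emph{shatters} $D\subseteq B$ if every subset of $D$ equals $I\cap D$ for some $I\in\mathcal B$. By the Sauer--Shelah lemma \cite{Sauer72,Shelah72}, a family that shatters no set of size at least $N/4$ has at most
\begin{equation}\label{sauer}
\sum_{i<N/4}\binom Ni\leq2^{H(1/4)N}<2^{7N/8}
\end{equation}
members, where $H$ is the binary entropy function.

\begin{proof}[Proof of Lemma~\ref{cover}]
Fix a presentation with at most $CN$ indices for each of the $m$ properties. Call $I\subseteq B$ \emph{cheap} for a presentation if there is $I'\supseteq I$ such that $d(I',b)\leq8C$ for at least $N/8$ blocks $b\in I$.

We claim that, for each presentation, the sets that are not cheap shatter no $D$ with $|D|\geq N/4$. For $E\subseteq D$, put $E'=E\cup(B\setminus D)$ and $h(E)=|G(T_{E'})|$, so that $0\leq h(E)\leq CN$. Choose $E$ to minimize $h(E)-8C|E|$. Comparing $E$ with $D$ gives
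\[
8C|E|\geq8C|D|+h(E)-h(D)\geq2CN-CN,
\]
so $|E|\geq N/8$. Comparing $E$ with $E\setminus\{b\}$ gives $d(E',b)\leq8C$ for every $b\in E$. Hence every $I$ with $I\cap D=E$ is cheap, with $I'=E'$. This proves the claim.

We may assume that $m\leq2^{N/8}$, as otherwise there is nothing to prove. By the claim and (\ref{sauer}), some $I\subseteq B$ is then cheap for all $m$ presentations. Choose a random team $X\subseteq T_I$ whose sections $X_b$ $(b\in I)$ are independent, uniformly distributed two-element subsets of $M$. Every outcome belongs to $\Y$.

Under a colouring of $M$ with classes of sizes $n_1,\dots,n_q\geq0$, a random two-element set is monochromatic with probability
\[
\frac{\sum_in_i(n_i-1)}{n(n-1)}\geq\frac{n/q-1}{n-1}\geq\frac1{2q}.
\]
Fix one of the presentations, and a set $I'$ showing that $I$ is cheap for it. Apply Lemma~\ref{colour} to $I'$ and to each $b\in I$ with $d(I',b)\leq8C$. This gives, for at least $N/8$ blocks $b$, a colouring with at most $q$ colours such that $X$ is rejected if $X_b$ is monochromatic. By independence, the presentation accepts $X$ with probability at most
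\[
(1-1/(2q))^{N/8}\leq2^{-N/(16q)}.
\]
Every outcome is accepted by some presentation, so $m\geq2^{N/(16q)}$.
\end{proof}

\section{Union closure revisited and classification}

We now show that Theorem~\ref{main} breaks down once downward closed atoms of arity $k$ are admitted. From here on, structures may be infinite and the only quantifiers are $\exists$ and $\forall$.

\begin{theorem}\label{positive}
The atom $\ano_k$ is definable from $\{\inc_k,\dep_k\}$ for $k\geq1$, and from $\{\inc_k,\exc_k\}$ for $k\geq2$.
\end{theorem}

The plan is to guess, for each block, a subset of $M$ that splits the section, and to ask for a witness on either side. The difficulty in the second claim is that exclusion atoms of arity $k$ can guess only a bounded number of bits per block. We need three lemmas. The first is a form of R\"onnholm's simulation of relation quantifiers by exclusion atoms \cite{RonnholmEXC}.

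\begin{lemma}\label{guess}
Let $k\geq2$, and let $\theta$ be a first-order formula with additional relation symbols $\bar R$ of arities between $1$ and $k$. There is $\theta^*\in\FO(\exc_k)$, without the symbols $\bar R$, such that $X\models\theta^*$ iff some interpretation of $\bar R$ makes $\theta$ true under every $s\in X$.
\end{lemma}
\begin{proof}
By repeating arguments, we may assume that all the symbols are $k$-ary. Call a relation \emph{proper} if it is neither empty nor $M^k$. Every $R$ is the symmetric difference of two proper relations: since $|M^k|\geq4$, we can choose the first to differ from $\emptyset$, $M^k$, $R$ and $M^k\setminus R$. After replacing each symbol by such a difference, we may assume that a proper interpretation works whenever any interpretation does.

Write $\theta$ in prenex form, with prefix $\pi$ and matrix $\delta$ in negation normal form. For each occurrence of a literal $R\bar t$ or $\neg R\bar t$ with $R$ in $\bar R$, take a fresh $k$-tuple $\bar v$ and replace the literal by $\bar v=\bar t$. Call the result $\delta'$. Let $\varepsilon$ be the conjunction of the atoms $\bar v\mid\bar v'$, where $\bar v$ belongs to a positive and $\bar v'$ to a negative occurrence of the same symbol. Put $\theta^*=\pi\,\exists\bar v_1\dots\exists\bar v_p\,(\delta'\wedge\varepsilon)$, quantifying all the fresh tuples.

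Suppose that $X\models\theta^*$, and let $Y$ be the team that satisfies $\delta'\wedge\varepsilon$. Interpret each $R$ as the union of the sets $Y(\bar v)$ over its positive occurrences. Throughout $Y$, each equation $\bar v=\bar t$ then implies the literal it replaced. So $\delta$ holds throughout $Y$, and $\theta$ holds throughout $X$.

Conversely, take a proper interpretation that works, and evaluate the prefix so that $\delta$ holds throughout the resulting team. Give $\bar v$ the value of $\bar t$ where its literal is true. Elsewhere, give it a fixed value inside $R$ if the literal is positive, and outside $R$ if it is negative. Then $\delta'\wedge\varepsilon$ holds.
\end{proof}

\begin{lemma}\label{occur}
Let $\alpha$ be first-order and $|\bar x|=k\geq1$. There is a formula $\mu(\bar x,\alpha)$, with only constancy and $k$-ary inclusion atoms, that holds in $X$ iff every value in $X(\bar x)$ is taken by a member of $X$ satisfying $\alpha$.
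\end{lemma}
\begin{proof}
Take
\begin{multline*}
\exists c\,\exists c'\,\exists\bar z\,\exists\bar z'\,\Big(\fd c\wedge\fd{c'}\wedge c\neq c'\wedge\bar x\subseteq\bar z\wedge\bar x\subseteq\bar z'\\
\wedge\big((\alpha\wedge\bar z=\bar x\wedge\bar z'=\bar x)\vee(\neg\alpha\wedge\bar z=c\dots c\wedge\bar z'=c'\dots c')\big)\Big).
\end{multline*}
If the condition holds, any two distinct values for $c,c'$ verify the formula. If the formula holds, a value of $\bar x$ that never occurs with $\alpha$ would equal both $c\dots c$ and $c'\dots c'$.
\end{proof}

The third lemma supplies the splitting sets.

\begin{lemma}\label{split}
For $k\geq2$ there is a first-order formula $\sigma(\bar x,y)$, with relation symbols of arity at most $k$, that has the following property. For every $M$ and every choice of two-element sets $e_{\bar a}\subseteq M$ $(\bar a\in M^k)$, the symbols can be interpreted so that, for each $\bar a$, exactly one $c\in e_{\bar a}$ satisfies $\sigma(\bar a,c)$.
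\end{lemma}

\begin{proof}[Proof of Theorem~\ref{positive}]
By Fact~\ref{known}, constancy atoms are available in both cases. The first claim follows from
\[
\bar x\an y\equiv\exists u\,\big(\fd{\bar x,u}\wedge\mu(\bar x,y=u)\wedge\mu(\bar x,y\neq u)\big).
\]
For the second, let $\theta$ be $(u=v\leftrightarrow\sigma(\bar x,y))$. We show that
\[
\bar x\an y\equiv\exists u\exists v\,\big(\theta^*\wedge\mu(\bar x,u=v)\wedge\mu(\bar x,u\neq v)\big).
\]
Suppose that the right-hand side holds, and fix the interpretation given by Lemma~\ref{guess}. Each value of $\bar x$ occurs with a value of $y$ that satisfies $\sigma$ and with one that does not. These two values differ. Conversely, let $X\models\bar x\an y$. For $\bar a\in X(\bar x)$, let $e_{\bar a}$ consist of two values of $y$ that occur with $\bar a$, and choose the other sets $e_{\bar a}$ arbitrarily. Interpret the symbols by Lemma~\ref{split}, and choose $u,v$ equal exactly where $\sigma$ holds. All three conjuncts are then true.
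\end{proof}

To prove Lemma~\ref{split}, we let a logarithmic number of blocks share one pointer into a random table. The same saving is familiar from the amortized nondeterministic communication complexity of inequality \cite{KKN95}. Here we must also decode the pointer by a first-order formula.

\begin{proof}[Proof of Lemma~\ref{split}]
Choose $n_0\geq16$ such that $n^k\exp(-n^{1/4}/2)<1$ for all $n\geq n_0$. Let $\sigma=\sigma_0\vee\sigma_1\vee\sigma_\infty$, where
\begin{align*}
\sigma_0&=\bigvee_{i<n_0}\big(U_i(\bar x)\wedge V_i(y)\big),\\
\sigma_1&=\exists w\,\Big(L(w,x_k)\wedge S(w,y)\wedge\forall z\,\Big(E(x_k,z)\to\bigwedge_{h=1}^3\big(D_h(w,z)\leftrightarrow R_h(x_1,\dots,x_{k-1},z)\big)\Big)\Big),\\
\sigma_\infty&=\exists w\,\big(C_1(w,x_1)\wedge\dots\wedge C_k(w,x_k)\wedge C_0(w,y)\big).
\end{align*}
Each disjunct is false when its relations are empty, so we can use them one at a time. If $|M|<n_0$, then $\sigma_0$ can define any $(k+1)$-ary relation, with the nonempty $V_i$ listing the singletons. If $M$ is infinite, then $\sigma_\infty$ can do so, with $w$ coding $\bar x$ through an injection $M^k\to M$.

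Now let $n_0\leq n=|M|<\infty$ and $\ell=\lfloor(\log n)/4\rfloor$. Let $E$ be an equivalence relation on $M$ whose classes have between $\ell$ and $2\ell$ elements. Number the elements of each class $1,2,\dots$, and let $p(a)$ be the number of $a$. A \emph{group} is a set $\{(a_1,\dots,a_{k-1})\}\times K\subseteq M^k$, where $K$ is a class. A \emph{key} is a $3\times\ell$ matrix of zeros and ones. There are $8^\ell$ keys, and $2\ell\cdot8^\ell\leq16^\ell\leq n$. So we can choose distinct elements $w_{t,i}\in M$ for all keys $t$ and all $1\leq i\leq2\ell$.

Choose sets $S_{t,i}\subseteq M$ independently and uniformly at random. Call $t$ \emph{good} for a group if, for each member $\bar a$ of the group, $S_{t,p(a_k)}$ contains exactly one element of $e_{\bar a}$. Different members use different sets, so this has probability at least $4^{-\ell}$, independently for different keys. A given group thus has no good key with probability at most
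\[
(1-4^{-\ell})^{8^\ell}\leq\exp(-2^\ell)\leq\exp(-n^{1/4}/2).
\]
There are at most $n^k$ groups. Hence we can fix the sets so that every group has a good key, and we select one for each group. Interpret the remaining symbols as follows:
\begin{itemize}
\item $L(w,a)$ iff $w=w_{t,p(a)}$ for some $t$;
\item $S(w,c)$ iff $w=w_{t,i}$ and $c\in S_{t,i}$ for some $t,i$;
\item $D_h(w,a)$ iff $p(a)\leq\ell$ and $w=w_{t,i}$ for some $t,i$ with $t_{h,p(a)}=1$;
\item $R_h(\bar a)$ iff $p(a_k)\leq\ell$ and the key $t$ selected for the group of $\bar a$ has $t_{h,p(a_k)}=1$.
\end{itemize}
Let $t$ be the key selected for the group of $\bar a$. Every class has elements numbered $1,\dots,\ell$, so the first and last conjuncts in $\sigma_1(\bar a,c)$ hold together exactly for $w=w_{t,p(a_k)}$. Thus $\sigma_1(\bar a,c)$ holds iff $c\in S_{t,p(a_k)}$, as required.
\end{proof}

The table $S$ is a binary relation, which is why we assumed $k\geq2$. The assumption is necessary.

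\begin{proposition}\label{unary}
The atom $\ano_1$ is not definable from $\{\inc_1,\exc_1\}$.
\end{proposition}
\begin{proof}
Suppose that $\phi$ defines $x\an y$ and has $t$ occurrences of team atoms. Take a set $K$ of $2^t+1$ elements. For each two-element set $e\subseteq K$, add $2^t+1$ new elements, called the copies of $e$. Let $M$ consist of $K$ and all the copies. The team
\[
X=\{(a,c)\mid a\text{ is a copy of some }e,\text{ and }c\in e\}
\]
satisfies $x\an y$. It is therefore accepted, through some state $P$, by one of the presentations built for $\phi$ in the proof of Theorem~\ref{nf}.

This presentation is determined by a set $U\subseteq M$ for each exclusion atom. Its indices are the pairs $(o,z)$, where $o$ is an occurrence of an inclusion atom and $z\in M$. Colour the elements of $M$ according to their membership in the sets $U$ and in the sets $\{z\mid(o,z)\in P\}$. This uses at most $2^t$ colours. The vocabulary is empty, so every step of the construction commutes with the permutations of $M$ that preserve the sets $U$. Hence a permutation that preserves the colours and fixes $z$ maps $W_{(o,z)}(P)$ onto itself.

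Choose $c\neq c'$ in $K$ of the same colour, and copies $a\neq a'$ of $\{c,c'\}$ of the same colour. Let $X'=X\setminus\{(a,c)\}$. Suppose that $(a,c)\in W_{(o,z)}(P)$. If $z\notin\{a,a'\}$, transposing $a$ and $a'$ shows that $(a',c)\in W_{(o,z)}(P)$. Otherwise $z\notin\{c,c'\}$, and transposing $c$ and $c'$ shows that $(a,c')\in W_{(o,z)}(P)$. So $X'$ is still accepted through $P$. But $a$ occurs in $X'$ only with $c'$, a contradiction.
\end{proof}

We can now list all definability relations among the four kinds of atoms. The main content lies in item (iv). The lower bounds in the other items are direct counting arguments of the kind used in \cite{HLV24,LV19}.

\begin{theorem}[Classification]\label{class}
Let $k\geq1$, and let $S$ be any set of atoms among $\dep_j,\exc_j,\inc_j,\ano_j$ $(j\geq1)$.
\begin{enumerate}[(i)]
\item $\exc_k$ is definable from $S$ iff $S$ contains $\exc_j$ or $\dep_j$ for some $j\geq k$.
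\item $\dep_k$ is definable from $S$ iff $S$ contains $\dep_j$ for some $j\geq k$, or $\exc_j$ for some $j>k$.
\item $\inc_k$ is definable from $S$ iff $S$ contains $\inc_j$ or $\ano_j$ for some $j\geq k$.
\item $\ano_k$ is definable from $S$ iff one of the following holds:
\begin{enumerate}[(a)]
\item $S$ contains $\ano_j$ for some $j\geq k$, or $\inc_j$ for some $j>k$;
\item $S$ contains $\inc_k$, and also $\dep_j$ for some $j\geq k$ or $\exc_j$ for some $j\geq\max(k,2)$.
\end{enumerate}
\end{enumerate}
The same holds for definability over finite structures.
\end{theorem}
\begin{proof}
The conditions are sufficient by Fact~\ref{known} and Theorem~\ref{positive}. For (iv)(b) with $k=1$, recall that $\exc_2$ defines $\dep_1$. For necessity, suppose that the condition fails and that $\phi\in\FO(S)$ defines the atom in all finite structures. We apply Theorem~\ref{nf} with $n$ large.

(i) Here $\log g(\phi)=O(n^{k-1}\log n)$. The $2^{n^k}-2$ teams $U\times(M^k\setminus U)$ with $\emptyset\neq U\subsetneq M^k$ satisfy $\bar x\mid\bar y$, but no union of two of them does. By Fact~\ref{presentable} they need different presentations, so $g(\phi)\geq2^{n^k}-2$, a contradiction.

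(ii) Here $\log g(\phi)=O(n^k)$. The same argument applies to the $n^{n^k}$ graphs of functions $M^k\to M$.

(iii) Here $r(\phi)=O(n^{k-1}\lambda(n))=o(n^k)$, contrary to Proposition~\ref{incrank}.

(iv) Since $\ano_k$ defines $\inc_k$ and (a) fails, item (iii) gives $\inc_k\in S$. As (b) also fails, Theorem~\ref{main} applies if $k\geq2$. If $k=1$, then $S\subseteq\{\inc_1,\exc_1\}$, and the proof of Proposition~\ref{unary} gives a finite counterexample.
\end{proof}

Finally, the difference between $\inc_k$ and $\ano_k$ disappears for sentences. The proof adapts the translations between inclusion logic and greatest fixed point logic in \cite{GH13}, keeping track of the arity.

\begin{theorem}\label{sentences}
For every $k\geq1$, the sentences of $\FO(\inc_k)$ and of $\FO(\ano_k)$ define the same classes of structures.
\end{theorem}
\begin{proof}
One direction is in Fact~\ref{known}. For the other, let $\phi$ be a sentence whose occurrences of team atoms are $\bar x_i\an y_i$ $(1\leq i\leq t)$, and in which no variable is quantified twice. For an occurrence $\psi$ of a subformula, obtain $\psi^R$ by replacing the $i$th atom with $R_i\bar x_i$, for all $i$. Let $\rho_\psi$ be the conjunction of the formulas $\chi^R$ over all $\chi$ on the path from $\phi$ to $\psi$, both included. Let $X_\psi$ be the set of assignments to the variables quantified above $\psi$ that satisfy $\rho_\psi$.

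Let $\theta_i(\bar z)$ say that the team $X_\psi$ of the $i$th atom has two members with $\bar x_i=\bar z$ and different values of $y_i$. This is a first-order formula, positive in $\bar R$. With $\theta_0=\phi^R$, we claim that $\phi$ is equivalent to
\begin{equation}\label{gfp}
\exists\bar R\,\Big(\theta_0\wedge\bigwedge_{i=1}^t\forall\bar z\,\big(R_i\bar z\to\theta_i(\bar z)\big)\Big).
\end{equation}
If $\bar R$ verifies (\ref{gfp}), then $X_\phi=\{\emptyset\}$, and the teams $X_\psi$ satisfy the semantic clauses at every connective, quantifier and atom. Conversely, suppose that teams $Y_\psi$ verify $\phi$, and let $R_i$ be the set of values of $\bar x_i$ in the team of the $i$th atom. By induction from the atoms, every member of $Y_\psi$ satisfies $\psi^R$. Hence $Y_\psi\subseteq X_\psi$, and (\ref{gfp}) follows.

Distinguish cases according to which $R_i$ are empty, and delete those symbols by replacing their atoms with a false literal. Then (\ref{gfp}) becomes a finite disjunction of sentences of the same form in which all relations are required to be nonempty. Disjunction has its classical meaning between sentences, so it suffices to express one of these. Obtain $\theta_i'$ from $\theta_i$, in negation normal form, by replacing each $R_j\bar u$ with $\bar u\subseteq\bar w_j$ for fresh tuples $\bar w_j$. Consider
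\[
\exists\bar w_1\dots\exists\bar w_t\,\Big(\theta_0'\wedge\bigwedge_{i=1}^t\exists\bar z\,(\bar w_i\subseteq\bar z\wedge\theta_i')\Big).
\]

Suppose that a team $X$ for the variables $\bar w_j$ verifies this sentence, and put $R_j=X(\bar w_j)$. By induction on positive formulas $\theta$, if a team satisfies $\theta'$ and its values of each $\bar w_j$ lie in $R_j$, then all its members satisfy $\theta$. Thus $\theta_0$ holds, and the atom $\bar w_i\subseteq\bar z$ ensures that $\theta_i$ holds throughout $R_i$.

Conversely, given nonempty $\bar R$ verifying (\ref{gfp}), take $X=R_1\times\dots\times R_t$. By induction on $\theta$, the product team $X\times Z$ satisfies $\theta'$ whenever all members of $Z$ satisfy $\theta$. Take $Z=\{\emptyset\}$ for $\theta_0$, and let $\bar z$ range over $R_i$ for $\theta_i$.
\end{proof}

\section{Conclusion and further directions}

In this paper, we have turned the propositional normal form of \cite{Yang22} into a lower bound method for first-order team logics. The rank characterizes $k$-ary inclusion logic with union closed quantifiers, and the rank of the $k$-ary anonymity atom exceeds that of the $k$-ary inclusion atom by exactly the factor $\lambda(n)$. This answers the question of \cite{HLV24} negatively. By Theorem~\ref{class}, both chains of atoms are strict at every step, and every relation that mixes the chains follows from Theorem~\ref{positive}.

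We finish with two questions. The first concerns the atoms of \cite{VaananenAnon} that ask for at least $m$ values of $y$ with each value of $\bar x$. We have computed the rank only for $m=2$, and it would be interesting to know it for larger $m$. The second concerns built-in relations. The proof of Proposition~\ref{unary}, unlike that of Theorem~\ref{main}, uses the symmetries of a pure set, while the construction in Lemma~\ref{split} relies on an auxiliary table. Which built-in relations make $\ano_1$ definable from unary inclusion and exclusion atoms?

\end{document}
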